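\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\newcommand{\rk}{\mathop{\rm rk}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title{On tropical polytopes and Euclidean buildings\\ for directed metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirai and Koichi proved that the tropical polytope of a finite directed metric is universal for cyclically tight extensions. They deduced that a directed metric has tropical rank at most two if and only if it is congruent to a tree metric. We remove the finiteness assumption from the first theorem, and we determine exactly how far the second one extends. Our main result is that a finite, or separable, directed metric has tropical rank at most three if and only if it is congruent to the natural directed metric on a subset of a Euclidean building of type $\tilde A_2$. This is a five point condition, and five is optimal. More generally, for $n\ge3$ the least number of points on which ``tropical rank at most $n$'' can be tested is $2n-1$. For every $n\ge4$ the analogous statement about buildings of type $\tilde A_{n-1}$ is false, and embeddability in such buildings cannot be tested on any bounded number of points.
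\end{abstract}

\section{Introduction}

A {\em directed metric} on a set $S$ is a function $\mu:S\times S\to\RR_+$ that vanishes on the diagonal and satisfies the triangle inequality; symmetry is not required. An {\em extension} of $(S,\mu)$ is a directed metric space $(V,d)$ with $S\subseteq V$ and $d|_S=\mu$. It is {\em cyclically tight} if no extension on $V$ shortens some cycle without lengthening another. Following the theory of tight spans of Isbell~\cite{Isbell} and Dress~\cite{Dress}, Hirai and Koichi~\cite[Theorem 2.12]{HK} showed that, for finite $S$, all cyclically tight extensions embed in the cone over the tropical polytope $\bar Q_\mu$ of Develin and Sturmfels~\cite{DS}. From the case $\dim\bar Q_\mu\le1$ they obtained a directed tree metric theorem~\cite[Corollary 3.3]{HK}: $\mu$ has tropical rank at most two if and only if it is congruent to a tree metric.

Trees are the Euclidean buildings of type $\tilde A_1$, and a building of type $\tilde A_{n-1}$ carries a natural directed metric. This suggests three questions.
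\begin{itemize}
\item {\em Does the universal embedding property hold for infinite spaces?}
\item {\em On how many points must the tropical rank of a directed metric be tested?}
\item {\em For which $n$ are the directed metrics of tropical rank at most $n$ exactly those that come from buildings of type $\tilde A_{n-1}$?}
\end{itemize}
We answer all three. In Section~\ref{sec:polytopes} we prove the embedding theorem for arbitrary $S$, and identify the tropical polytope as an injective hull (Theorem~\ref{thm:extension}). We also show that $2n-1$ points are necessary and sufficient for the second question when $n\ge3$ (Theorem~\ref{thm:points}). Section~\ref{sec:dim2} contains the main result (Theorem~\ref{thm:main}): {\em a separable directed metric has tropical rank at most three if and only if it is congruent to a subspace of a building of type $\tilde A_2$.} The same buildings represent all real matrices of tropical rank at most three (Corollary~\ref{cor:matrix}). In Section~\ref{sec:higher} we disprove the corresponding statement for every $n\ge4$. Thus the answer to the third question is $n\le3$.

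For tight, as opposed to cyclically tight, extensions the infinite case is known from Kemajou, K\"unzi and Olela Otafudu~\cite{KKO} and Willerton~\cite{Willerton}. Our proof of Theorem~\ref{thm:extension} adapts the standard conjugation technique used there; see also~\cite{GJST}. The link between tropical convexity and Bruhat--Tits buildings was developed in~\cite{JSY}. Recently Early and Lam~\cite{EL} embedded certain planar CAT(0) complexes in the building of ${\rm PGL}_3$. Over a field, tropical rank two implies Kapranov rank two~\cite{DSS}, but matrices of tropical rank three have unbounded Kapranov rank~\cite{KR}. We therefore allow buildings that do not come from a field, and obtain them by a free completion. This idea goes back to Hall~\cite{Hall} for projective planes; other free constructions of two-dimensional buildings are due to Ronan~\cite{Ronan} and to Berenstein and Kapovich~\cite{BK}. We carry it out in the lattice language of Hirai~\cite{Hirai}, Haettel~\cite{Haettel}, and Haettel and Huang~\cite{HH}. The counterexamples of Section~\ref{sec:higher} are related to the minimum rank problem for matrix patterns and matroids; see~\cite{DG} and the references there.

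\paragraph{Notation.}
All spaces are nonempty. The length of a cycle $C=(x_1,\dots,x_m)$ is $d(C)=d(x_1,x_2)+\dots+d(x_m,x_1)$. A map is {\em cyclically nonexpansive} if it does not increase the length of any cycle. Real functions $d,d'$ on $V\times V$ are {\em congruent} if $d(x,y)=d'(x,y)-\alpha(x)+\alpha(y)$ for some $\alpha:V\to\RR$. We call $(S,\mu)$ {\em separable} if it is separable for the pseudometric $\mu(s,t)+\mu(t,s)$.

A square real matrix $M$ is {\em nonsingular} if exactly one permutation $\sigma$ maximizes $\sum_iM(i,\sigma(i))$. By strict complementary slackness, the identity is the unique maximizer if and only if there are reals $a_i,b_j$ with
\begin{equation}\label{eq:pot}
M(i,j)\le a_i+b_j,\quad\mbox{with equality if and only if } i=j.
\end{equation}
The {\em tropical rank} $\rk M$ is the supremum of the sizes of the nonsingular submatrices of $M$; in the convention of \cite{DS,HK} it is the tropical rank of $-M$. It does not change when constants are added to rows or columns. Any part of the optimal matching of a nonsingular matrix spans a nonsingular submatrix. For finite $S$ one has $\rk\mu=\dim\bar Q_\mu+1$ by~\cite[Theorem 4.2]{DSS}.

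\section{Tropical polytopes of arbitrary directed metrics}\label{sec:polytopes}

Throughout this section $(S,\mu)$ is a directed metric space of any cardinality.

\subsection{Basic properties}
For $f,g\in\RR^S$ put
\[
g^\flat(s)=\sup_t\{\mu(s,t)-g(t)\},\qquad f^\sharp(t)=\sup_s\{\mu(s,t)-f(s)\}.
\]
Both operations reverse the order, and $g^{\flat\sharp}\le g$, $f^{\sharp\flat}\le f$. Let
\[
Q_\mu=\{p=(p^c,p^r)\in\RR^S\times\RR^S\mid p^c=(p^r)^\flat,\ p^r=(p^c)^\sharp\}.
\]
If $g^\flat$ is real-valued then $(g^\flat,g^{\flat\sharp})\in Q_\mu$, and dually for $f^\sharp$. Hence $Q_\mu$ is the set of minimal pairs satisfying $p^c(s)+p^r(t)\ge\mu(s,t)$ for all $s,t$. Let $Q_\mu^+$ be its nonnegative part. For $a\in\RR$ write $p+a=(p^c+a,p^r-a)$. The quotient of $Q_\mu$ by these shifts is the {\em tropical polytope} $\bar Q_\mu$.

For $p,q\in Q_\mu$ define
\[
\Delta(p,q)=\sup_s\{q^c(s)-p^c(s)\}=\sup_t\{p^r(t)-q^r(t)\}.
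\]
The two suprema agree because $q^c\le p^c+a$ is equivalent to $q^r\ge p^r-a$. The point $\mu_s=(\mu(\cdot,s),\mu(s,\cdot))$ belongs to $Q_\mu$, and
\begin{equation}\label{eq:coord}
\Delta(\mu_s,p)=p^c(s),\qquad \Delta(p,\mu_s)=p^r(s)\qquad(p\in Q_\mu).
\end{equation}
As $\Delta$ satisfies the triangle inequality, it is therefore finite. We give $Q_\mu$ the directed metric $\max\{\Delta,0\}$, and call a subset {\em balanced} if $\Delta\ge0$ on it. For finite $S$ these are the definitions of~\cite{HK}.

Since $p^c\ge-p^r(t)$ for every $t$, we may set
\[
\pi(p)=p-\inf p^c,\qquad R_\mu=\pi(Q_\mu)=\{p\in Q_\mu\mid\inf p^c=0\}.
\]
Then $R_\mu$ is a balanced subset of $Q^+_\mu$ containing every $\mu_s$. The directed metric $\Delta(\pi(\cdot),\pi(\cdot))$ is congruent to $\Delta$.

\begin{Lem}\label{lem:sup}
If $p_i\in Q_\mu$ $(i\in I\ne\emptyset)$ and $f=\sup_ip_i^c$ is real-valued, then $f=p^c$ for some $p\in Q_\mu$. The same holds for the second components.
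\end{Lem}
\begin{proof}
We have $f^\sharp\le p_i^r$, so $f^\sharp$ is real-valued, and $p_i^c\le f^{\sharp\flat}\le f$ for all $i$. Thus $f^{\sharp\flat}=f$.
\end{proof}

\begin{Lem}\label{lem:rank}
The function $\Delta$ on $Q_\mu\times Q_\mu$ has tropical rank $\rk\mu$.
\end{Lem}
\begin{proof}
By \eqref{eq:coord}, $\mu$ is a submatrix of $\Delta$. Conversely, let $(\Delta(u_i,v_j))$ be nonsingular. By \eqref{eq:pot}, after reordering and shifting the points we have $\Delta(u_i,v_i)=0$ and $\Delta(u_i,v_j)\le-3\epsilon<0$ for $i\ne j$. Choose $s_i$ with $v_i^c(s_i)>u_i^c(s_i)-\epsilon$, and then $t_i$ with $\mu(s_i,t_i)>v_i^c(s_i)+v_i^r(t_i)-\epsilon$. The number $\mu(s_i,t_j)-u_i^c(s_i)-v_j^r(t_j)$ exceeds $-2\epsilon$ for $i=j$, and is at most $-3\epsilon$ for $i\ne j$. So $(\mu(s_i,t_j))$ is nonsingular.
\end{proof}

\subsection{Cyclically tight extensions and injectivity}
For an extension $(V,d)$ and $x\in V$, let $d_x=(d(\cdot,x)|_S,\ d(x,\cdot)|_S)$.

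\begin{Thm}\label{thm:extension}
\begin{itemize}
\item[{\rm(1)}] For an extension $(V,d)$ of $(S,\mu)$, the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $d$ is cyclically tight.
\item[{\rm(b)}] There is an isometric embedding $\rho:V\to Q^+_\mu$ with balanced image and $\rho(s)=\mu_s$ for $s\in S$. (Necessarily $\rho(x)=d_x$.)
\item[{\rm(c)}] If an extension $d'$ on $V$ satisfies $d'(C)\le d(C)$ for all $C=(s,x,t)$ with $s,t\in S$ and $x\in V$, then $d'(C)\ge d(C)$ for all cycles $C$.
\end{itemize}
\item[{\rm(2)}] $R_\mu$ is the injective hull of $S$ for cyclically nonexpansive maps. That is, every such map from a subspace of a directed metric space $V$ to $R_\mu$ extends to such a map on $V$, and the only such map $R_\mu\to R_\mu$ fixing all $\mu_s$ is the identity.
\end{itemize}
\end{Thm}
\begin{proof}
(1). (a) $\Rightarrow$ (b). Let $g_x=d(x,\cdot)|_S$. Since $g_x^\flat\le d(\cdot,x)$, the point $p_x=(g_x^\flat,g_x^{\flat\sharp})$ lies in $Q_\mu$, and $p_s=\mu_s$. From $g_x\le g_y+d(x,y)$ we get $\Delta(p_x,p_y)\le d(x,y)$. So $d'(x,y)=\Delta(\pi(p_x),\pi(p_y))$ is an extension with $d'(C)\le d(C)$ for all $C$. Equality must hold on the cycles $(x,y)$, whence $\Delta(p_x,p_y)=d(x,y)\ge0$. By \eqref{eq:coord}, $p_x=d_x\in Q_\mu^+$.

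(b) $\Rightarrow$ (c). By \eqref{eq:coord}, $\rho(x)=d_x$. The hypothesis on $d'$ says that $d'(s,x)-d(s,x)\le d(x,t)-d'(x,t)$ for all $s,t\in S$. Hence $d'_x\le d_x+\alpha(x)$ coordinatewise for some real $\alpha(x)$. The minimality of $d_x+\alpha(x)$ forces equality. Therefore
\[
d'(x,y)\ge\sup_s\{d'(s,y)-d'(s,x)\}=d(x,y)-\alpha(x)+\alpha(y),
\]
and summing along a cycle gives (c). The implication (c) $\Rightarrow$ (a) is trivial.

(2). Let $f:A\to R_\mu$ be cyclically nonexpansive, where $A\subseteq V$, and fix $o\in A$. The weights $d(x,y)-\Delta(f(x),f(y))$ on $A$ have no negative cycle. So the infimum $\alpha(x)$ of the weights of walks from $o$ to $x$ is finite, and $f'(x)=f(x)+\alpha(x)$ satisfies $\Delta(f'(x),f'(y))\le d(x,y)$. For $x\in V$ put
\[
F(x)^c=\sup_{a\in A}\{f'(a)^c-d(x,a)\}\le f'(o)^c+d(o,x).
\]
By Lemma~\ref{lem:sup} this defines $F(x)\in Q_\mu$. Clearly $F|_A=f'$ and $\Delta(F(x),F(y))\le d(x,y)$, so $\pi\circ F$ is the required extension.

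Finally let $G:R_\mu\to R_\mu$ be cyclically nonexpansive and fix all $\mu_s$. The cycles $(\mu_s,p,\mu_t)$ give $G(p)^c(s)+G(p)^r(t)\le p^c(s)+p^r(t)$. As above, $G(p)=p+\alpha$ for some $\alpha\in\RR$. Both points lie in $R_\mu$, so $\alpha=0$.
\end{proof}

\subsection{Rank criteria}
For an arbitrary matrix, rank greater than $n$ is witnessed by $n+1$ rows and $n+1$ columns, hence by $2n+2$ points. The triangle inequality saves exactly three of them.

\begin{Thm}\label{thm:points}
Let $n\ge3$. Then $\rk\mu\le n$ if and only if every subspace with at most $2n-1$ points has tropical rank at most $n$. The number $2n-1$ cannot be replaced by $2n-2$.
\end{Thm}
\begin{proof}
Suppose $\rk\mu>n$. Passing to a subspace, assume that $S$ is finite, and let $m=\rk\mu\ge n+1$. Take a nonsingular submatrix $(\mu(s_i,t_j))_{i,j=1}^m$ and numbers $a_i$ as in \eqref{eq:pot}. The admissible vectors $(a_i)$ form an open set. So we may assume that no $a_i-a_j$ $(i\ne j)$ lies in the additive group generated by the values of $\mu$. Put
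\[
b(t)=\max_i\{\mu(s_i,t)-a_i\},\qquad a(s)=\max_t\{\mu(s,t)-b(t)\},
\]
and $N(s,t)=\mu(s,t)-a(s)-b(t)\le0$. By genericity the first maximum is attained at a unique index $\beta(t)$, and all maximizers $t$ of the second have the same index $\beta(t)$, which we call $\gamma(s)$. We have $\beta(t_i)=\gamma(s_i)=i$, and $N(s_i,t)=0$ whenever $\beta(t)=i$. We claim that
\begin{equation}\label{eq:blocks}
N(s,t)=0\iff\gamma(s)=\beta(t).
\end{equation}
The direction $\Rightarrow$ is the definition of $\gamma$. Suppose $\gamma(s)=\beta(t)=i$ and $N(s,t)<0$, and take $t'$ with $N(s,t')=0$. On the rows $s_1,\dots,s_m,s$ and the columns $t_j$ $(j\ne i)$, $t$, $t'$, the zeros of $N$ contain exactly one perfect matching. This contradicts $\rk\mu=m$, and proves \eqref{eq:blocks}.

The triangle inequality reads
\begin{equation}\label{eq:tri}
N(x,y)+N(s,s)\le N(x,s)+N(s,y).
\end{equation}
Taking $(x,y)=(s_j,t_j)$ with $j\ne\beta(s)$ gives $N(s,s)<0$, that is, $\gamma(s)\ne\beta(s)$. Regard each $s\in S$ as an arc $\gamma(s)\to\beta(s)$. We obtain a loopless digraph on $m$ vertices in which every vertex has an entering and a leaving arc. Select $n+1$ vertices, and for each of them a leaving arc as a row and an entering arc as a column. By \eqref{eq:blocks} the resulting submatrix is nonsingular.

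{\em Case 1: some three arcs have distinct tails and distinct heads, and together meet at most four vertices.} Select these vertices, and use the three arcs both as rows and as columns. The submatrix then involves at most $2n-1$ points.

{\em Case 2: otherwise.} There is no directed cycle of length at least three. Hence there are arcs $u\to v\to u$, and every arc meets $\{u,v\}$. As there is no directed triangle, each further vertex is joined in both directions to one of $u,v$, and is not adjacent to the other. If $w$ were joined to $u$ and $w'$ to $v$, the arcs $u\to w$, $w\to u$, $v\to w'$ would fall under Case 1. So the digraph is a star with arcs in both directions.

Call its center $0$, and call $n$ of its leaves $1,\dots,n$. Choose points $x_j$ with arc $j\to0$ and $y_j$ with arc $0\to j$. Among these points the zeros of $N$ are the pairs $(x_j,y_j)$ and all pairs $(y_i,x_j)$. Choose $(i,l)$ maximizing $N(y_i,y_l)$, and let $-\tau<0$ be the maximum. For $j\ne l$, \eqref{eq:tri} with $(x,s,y)=(x_j,y_l,y_j)$ gives $N(y_l,y_l)<N(y_l,y_j)\le-\tau$. In particular $i\ne l$.

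Fix $h\ne l$, and consider the rows $x_j$ $(j\ne l)$, $y_i$, $y_l$ and the columns $y_1,\dots,y_n,x_h$. The matching consisting of $x_jy_j$ $(j\ne l)$, $y_iy_l$ and $y_lx_h$ has value $-\tau$. Every perfect matching joins $y_i$ or $y_l$ to a column $y_j$, which contributes at most $-\tau$. So an optimal matching has all other entries zero, and thus contains every $x_jy_j$ $(j\ne l)$. It cannot contain $y_ly_l$, so it is the matching above. This nonsingular submatrix involves $2n-1$ points.

For the last assertion let $S=X\cup Y$ with $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$. Distinct points of $X$, and distinct points of $Y$, are at distance $1$. Put $\mu(y_i,x_j)=0$, $\mu(x_i,y_i)=n+3$, and $\mu(x_i,y_j)=n+2$ for $i\ne j$. This is a directed metric. In each of its $(n+1)\times(n+1)$ submatrices, an optimal matching joins as many rows of $X$ to columns of $Y$ as possible. Hence the rows $X\cup\{y_1\}$ and the columns $Y\cup\{x_1\}$ give a nonsingular submatrix.

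On any three rows from $Y$, each column is constant or consists of one $0$ and two $1$'s, and every $3\times3$ matrix with such columns is singular. The same applies to three columns from $X$. So a nonsingular submatrix of size $n+1$ has at least $n-1$ rows in $X$ and at least $n-1$ columns in $Y$. If both numbers were $n-1$, its optimal matching would pass through a $2\times2$ zero block and would not be unique. Thus it involves at least $2n-1$ points.
\end{proof}

\section{Characterization of metrics with dimension two}\label{sec:dim2}

By a {\em building of type $\tilde A_{n-1}$} we mean a Euclidean building in the sense of Kleiner and Leeb~\cite{KL}, not necessarily discrete, with apartments modeled on $\{x\in\RR^n\mid\sum_ix_i=0\}$. Changes of charts are coordinate permutations followed by translations. Such a building $B$ is a complete metric space, and any two of its points lie in a common apartment. In such an apartment put
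\[
\delta(x,y)=\max_i\,(y_i-x_i).
\]
This does not depend on the apartment, and $\delta(x,y)$ is comparable to the Euclidean distance up to constants depending only on $n$. We call $\mu$ an {\em $\tilde A_{n-1}$-metric} if there are such a building $B$ and maps $\rho:S\to B$ and $\alpha:S\to\RR$ with
\begin{equation}\label{eq:rep}
\mu(s,t)=\delta(\rho(s),\rho(t))-\alpha(s)+\alpha(t)\qquad(s,t\in S).
\end{equation}
The finite $\tilde A_1$-metrics are the directed metrics congruent to tree metrics. The results of this section are the following.

\begin{Thm}\label{thm:main}
For a separable directed metric space $(S,\mu)$, the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $\mu$ is an $\tilde A_2$-metric.
\item[{\rm(b)}] $\rk\mu\le3$; for finite $S$ this says $\dim\bar Q_\mu\le2$.
\item[{\rm(c)}] Every $4\times4$ submatrix of $\mu$ that involves at most five points is singular.
\end{itemize}
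In {\rm(c)}, five cannot be replaced by four. If $S$ is finite and $\mu$ is integer-valued, then $\rho$ can be chosen to take values in the vertex set of a thick simplicial building.
\end{Thm}

\begin{Cor}\label{cor:matrix}
\begin{itemize}
\item[{\rm(1)}] If $S$ is finite and $\rk\mu\le3$, then one building of type $\tilde A_2$ represents all cyclically tight extensions of $\mu$.
\item[{\rm(2)}] A finite real matrix $M$ has $\rk M\le3$ if and only if $M(s,t)=\delta(u_s,v_t)+a_s+b_t$ for some points $u_s,v_t$ of a building of type $\tilde A_2$ and some reals $a_s,b_t$.
\end{itemize}
\end{Cor}

The hard implication is (b) $\Rightarrow$ (a). We show that the integer points of $Q_\mu$ form a lattice that admits a grading, and we complete this lattice freely to a modular one.

\subsection{Buildings as lattices}
We use two standard facts.
\begin{itemize}
\item[(B1)] For an apartment $A$ and $z\in A$ there is a retraction $B\to A$ that does not increase $\delta$ and preserves $\delta(z,\cdot)$ and $\delta(\cdot,z)$. Indeed, the retraction centered at a germ of a Weyl chamber of $A$ at $z$ is an isomorphism on each apartment containing that germ, and every segment is covered by finitely many such apartments~\cite[Section 1]{Parreau}. It follows that $\delta$ satisfies the triangle inequality.
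\item[(B2)] An ultralimit of a sequence of pointed buildings of type $\tilde A_{n-1}$ is a building of the same type. Lengths and Weyl chamber directions of segments, and hence $\delta$, pass to the limit~\cite[Theorem 5.1.1]{KL}; see also~\cite[Section 5]{KW}.
\end{itemize}
On $\hat B=B\times\RR$ define
\[
\Delta((x,a),(y,b))=\delta(x,y)+b-a,\qquad r(x,a)=na,\qquad (x,a)+b=(x,a+b),
\]
and write $v\preceq u$ if $\Delta(u,v)\le0$. Over an apartment, $\hat B$ is $\RR^n$ with the coordinatewise order, $\Delta(u,v)=\max_i(v_i-u_i)$, and $r$ is the coordinate sum. Condition \eqref{eq:rep} says that $\mu$ is the pullback of $\Delta$ under a map $S\to\hat B$. The next lemma is known; compare~\cite{Haettel,Hirai}.

\begin{Lem}\label{lem:lattice}
$\hat B$ is a lattice, and $r(u\vee v)+r(u\wedge v)=r(u)+r(v)$. If $u\prec v$, then $r(v)-r(u)\ge\Delta(u,v)>0$.
\end{Lem}
\begin{proof}
Let $z$ be the coordinatewise maximum of $u$ and $v$ over an apartment $A$ containing both, and let $w\succeq u,v$. The retraction in (B1), centered at the projection of $z$, sends $w$ to a point $w'\succeq u,v$ over $A$. Then $\Delta(w,z)=\Delta(w',z)\le0$, so $z=u\vee v$. Meets are treated dually. The remaining assertions are clear in $\RR^n$.
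\end{proof}

\begin{Prop}\label{prop:easy}
On a building of type $\tilde A_{n-1}$, the function $\delta$ has tropical rank at most $n$.
\end{Prop}
\begin{proof}
Otherwise \eqref{eq:pot} gives $\epsilon>0$ and $u_i,v_i\in\hat B$ $(1\le i\le n+1)$ with $\Delta(u_i,v_i)=0$ and $v_j\preceq u_i-\epsilon$ for $i\ne j$. Put $z=\bigvee_jv_j$, $y_0=z-\epsilon$, and $y_j=y_{j-1}\vee v_j$, so that $y_{n+1}=z$. Since $z\preceq u_j$, we have $y_{j-1}\preceq u_j-\epsilon$. Therefore
\[
r(y_j)-r(y_{j-1})\ge\Delta(y_{j-1},y_j)\ge\Delta(u_j-\epsilon,v_j)=\epsilon.
\]
Summing over $j$ gives $n\epsilon=r(z)-r(z-\epsilon)\ge(n+1)\epsilon$, a contradiction.
\end{proof}

\subsection{Periodic lattices and gradings}
A {\em periodic lattice} is a lattice $L$ with an automorphism $x\mapsto x+1$, the {\em shift}, such that $x\prec x+1$, and such that for all $x,y$ there is $k\in\ZZ$ with $y\preceq x+k$. We denote the least such $k$ by $\Delta(x,y)$. A {\em grading} is a strictly increasing map $r:L\to\ZZ$ with $r(x+1)=r(x)+3$. These notions are preserved when the order is reversed and the signs of the shift and of $r$ are changed.

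\begin{Lem}\label{lem:nak}
In a periodic lattice, $w\vee x=x+1$ implies $w=x+1$. Moreover, if $y$ covers $x$, then $y\preceq x+1$.
\end{Lem}
\begin{proof}
Suppose $w\vee(x-k)=x+1$, as is the case for $k=0$. Shifting gives $(w-1)\vee(x-k-1)=x$. So $w\vee(x-k-1)$ lies above $x$ and $w$, and hence equals $x+1$. By induction the equation holds for all $k\ge0$, and for large $k$ it says $w=x+1$. Dually, $y\wedge(x+1)=x$ implies $y=x$, which gives the second assertion.
\end{proof}

\begin{Lem}\label{lem:grading}
If no chain in an interval $[x,x+1]$ of a periodic lattice $L$ has more than three steps, then $L$ has a grading.
\end{Lem}
\begin{proof}
Call $(x,y)$ {\em short} if $x\preceq y\preceq x+1$, and {\em proper} if both inequalities are strict. We first define a weight $w$ on short pairs. Put $w(x,x)=0$ and $w(x,x+1)=3$. The map $(x,y)\mapsto(y,x+1)$ permutes the proper pairs. Its square is the shift, so its orbits are infinite. By hypothesis, at least one of two consecutive pairs in an orbit is a covering pair, and being a covering pair is invariant under the shift. We can therefore assign the weights $1$ and $2$ alternately along each orbit so that every non-covering pair has weight $2$. Then $w(x,y)+w(y,x+1)=3$ for all short pairs.

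We claim that
\begin{equation}\label{eq:add}
w(x,y)+w(y,z)=w(x,z)\qquad(x\preceq y\preceq z\preceq x+1).
\end{equation}
Only the case $x\prec y\prec z\prec x+1$ remains to be checked. In that case $(x,z)$, $(y,x+1)$ and $(z,y+1)$ are proper non-covering pairs. So $w(x,z)=2$ and $w(x,y)=w(y,z)=1$.

Fix $o\in L$ and write $y_j=y\wedge(o+j)$ for $j\in\ZZ$. The pairs $(y_j,y_{j+1})$ are short. Also $y_j=o+j$ for $j\ll0$, and $y_j=y$ for $j\gg0$. Thus
\[
r(y)=\sum_{j<0}\bigl(w(y_j,y_{j+1})-3\bigr)+\sum_{j\ge0}w(y_j,y_{j+1})
\]
is a finite sum. Let $(y,y')$ be short. Then $y_{j+1}$ and $y'_j$ both lie between $y_j$ and $y'_{j+1}$, and $y'_{j+1}\preceq(y+1)\wedge(o+j+1)=y_j+1$. By \eqref{eq:add},
\[
w(y'_j,y'_{j+1})-w(y_j,y_{j+1})=w(y_{j+1},y'_{j+1})-w(y_j,y'_j).
\]
Summing over $j$ gives $r(y')-r(y)=w(y,y')$. In particular $r(y+1)=r(y)+3$. Any two elements $y\prec y'$ are joined by the chain $y'\wedge(y+j)$ $(j\ge0)$, whose steps are short. So $r$ is strictly increasing.
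\end{proof}

\subsection{Free completion}
An {\em enlargement} of a graded periodic lattice $L$ is a graded periodic lattice that contains $L$ as a subposet, with the same shift and the same grading on $L$. Joins and meets may change, but $\Delta$ does not.

\begin{Lem}\label{lem:adjoin}
Let $L$ be a graded periodic lattice. Suppose that $x,y\in L$ and $A\subseteq L$ satisfy one of the following:
\begin{itemize}
\item[{\rm(i)}] $A=\{x\}$, $x\prec y\preceq x+1$, and $r(y)-r(x)\ge2$.
\item[{\rm(ii)}] $A=\{p,q\}$, $x\prec p$, $x\prec q$, $r(p)=r(q)=r(x)+1$, and $p\vee q=y=x+1$.
\end{itemize}
Then $L$ has an enlargement consisting of $L$ and the shifts of one new element $z$, such that $r(z)=r(a)+1$ for $a\in A$ and, for $w\in L$,
\[
w\prec z\iff w\preceq a\mbox{ for some }a\in A,\qquad\quad z\prec w\iff y\preceq w.
\]
\end{Lem}
\begin{proof}
Extend the displayed relations by shifting, and let $z+k\preceq z+l$ for $k\le l$. Transitivity follows from $a\prec y$ for $a\in A$. The extended $r$ is strictly increasing because $r(a)<r(z)<r(y)$. So we have a poset with a shift and a grading.

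Next we show that meets exist. Any two new elements are comparable. The meet in $L$ of $w,w'\in L$ remains their meet, since $z+k\preceq w,w'$ implies $y+k\preceq w\wedge w'$. It remains to treat $z$ and an element $w\in L$ with $y\not\preceq w$. A new common lower bound $z+k$ has $y+k\preceq w$. Hence $k<0$, and $y+k\preceq y-1\preceq a$ for $a\in A$. Thus every common lower bound, old or new, lies below $a\wedge w$ for some $a\in A$.

In case (i) the meet is therefore $x\wedge w$. In case (ii), suppose that neither $p\wedge w$ nor $q\wedge w$ lies below $x$. Since $p$ and $q$ cover $x$, we have $(p\wedge w)\vee x=p$ and $(q\wedge w)\vee x=q$ in $L$. Hence $(y\wedge w)\vee x=x+1$. Lemma~\ref{lem:nak} gives $y\wedge w=y$, a contradiction. So, say, $q\wedge w\preceq x\wedge w\preceq p\wedge w$, and the meet is $p\wedge w$.

Finally, any two elements have a common upper bound. One with least $r$ is their join, because meets exist.
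\end{proof}

A {\em uniform modular lattice} is a modular lattice, with intervals of finite length, in which the map sending $x$ to the join $x^+$ of its upper covers is defined and is an automorphism. Hirai~\cite[Section 3]{Hirai} proved the following. If the intervals $[x,x^+]$ have length $n$, then the chains in these intervals, taken modulo $x\mapsto x^+$, form a simplicial affine building of type $\tilde A_{n-1}$. Its apartments are the images of the {\em skeletons}, that is, of the sublattices isomorphic to $\ZZ^n$ on which $x^+=x+(1,\dots,1)$.

\begin{Prop}\label{prop:completion}
Every countable graded periodic lattice $L$ has an enlargement that is a uniform modular lattice with $x^+=x+1$. The associated building has type $\tilde A_2$ and is thick. If $\bar x$ denotes the vertex determined by $x$, then
\begin{equation}\label{eq:delta}
\Delta(x,y)=\delta(\bar x,\bar y)+\frac{r(y)-r(x)}3.
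\end{equation}
\end{Prop}
\begin{proof}
We construct a sequence of countable enlargements $L=L_0\subseteq L_1\subseteq\cdots$. Each step performs one task of the following kinds.
\begin{itemize}
\item[(T1)] Given $x\prec y\preceq x+1$ with $r(y)-r(x)\ge2$, apply Lemma~\ref{lem:adjoin}~(i).
\item[(T2)] Given distinct $p,q\succ x$ with $r(p)=r(q)=r(x)+1$, apply Lemma~\ref{lem:adjoin}~(ii) if currently $p\vee q=x+1$, and do nothing otherwise.
\item[(T3)] The order dual of (T2).
\end{itemize}
In (T2) we have $p\vee q\preceq x+1$ by Lemma~\ref{lem:nak}. So after this task $p$ and $q$ have a common upper bound of grade $r(x)+2$. Each $L_i$ gives rise to countably many tasks. We can therefore schedule the steps so that every task that ever arises is performed infinitely often. Let $L_\infty=\bigcup_iL_i$.

The joins of two fixed elements in the successive $L_i$ form a descending sequence on which $r$ is bounded below. This sequence is eventually constant, and its final value is the join in $L_\infty$. The same argument applies to meets. So $L_\infty$ is an enlargement of $L$.

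By Lemma~\ref{lem:nak} and (T1), every covering in $L_\infty$ raises $r$ by exactly one. By (T2), two distinct upper covers of an element have a common upper cover, and (T3) gives the dual property. Thus each interval has finite length and is both upper and lower semimodular. Hence $L_\infty$ is modular~\cite[Chapter II]{Birkhoff}.

All upper covers of $x$ lie below $x+1$. Let $w\prec x+1$. At some step after $w$ has appeared, (T1) is applied to $(x,x+1)$, and this creates an upper cover $z$ of $x$ with $z\not\preceq w$. Therefore $x^+=x+1$, and Hirai's theorem applies with $n=3$. By (T1), every edge of the building lies in infinitely many triangles.

In a skeleton, each unit step lies on a three-step chain from some $x$ to $x+1$, so it raises $r$ by one. After a translation, $r$ is thus the coordinate sum. These charts are compatible, because they all induce the type function $r\bmod3$ on the vertices. In a skeleton containing $x$ and $y$ we have $\Delta(x,y)=\max_i(y_i-x_i)$, and \eqref{eq:delta} follows.
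\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:easy} gives (a) $\Rightarrow$ (b). Theorem~\ref{thm:points} gives (b) $\Leftrightarrow$ (c) and the optimality of five. We prove (b) $\Rightarrow$ (a).

First let $S$ be finite and $\mu$ integer-valued. Let $L$ be the set of integer points of $Q_\mu$, ordered by their first components. By Lemma~\ref{lem:sup}, $L$ is a countable periodic lattice. Its function $\Delta$ is that of Section~\ref{sec:polytopes}. Suppose $p_0\prec p_1\prec\dots\prec p_4\preceq p_0+1$. For $1\le i,j\le4$, the number $\Delta(p_{i-1},p_j)$ equals $1$ if $j\ge i$, and is at most $0$ if $j<i$. This $4\times4$ matrix is nonsingular, contrary to Lemma~\ref{lem:rank}. So Lemma~\ref{lem:grading} and Proposition~\ref{prop:completion} apply. Since $\mu(s,t)=\Delta(\mu_s,\mu_t)$, formula \eqref{eq:delta} gives \eqref{eq:rep}, with vertices of a thick simplicial building. Rescaling settles the case of rational $\mu$.

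In general, let $s_1,s_2,\dots$ be a dense sequence in $S$. The directed metrics of rank at most three on a fixed finite set form a finite union of rational polyhedral cones. So there is a rational directed metric $\mu_j$ on $\{s_1,\dots,s_j\}$ of rank at most three with $|\mu_j-\mu|\le1/j$. Represent it as in \eqref{eq:rep} by $(B_j,\rho_j,\alpha_j)$, with $\alpha_j(s_1)=0$. Since $\delta\ge0$, we have
\[
|\alpha_j(s)-\alpha_j(t)|\le\mu_j(s,t)+\mu_j(t,s)=\delta(\rho_j(s),\rho_j(t))+\delta(\rho_j(t),\rho_j(s)).
\]
Hence, for each fixed $i$, both $\alpha_j(s_i)$ and the distance from $\rho_j(s_1)$ to $\rho_j(s_i)$ are bounded in $j$. By (B2), an ultralimit with base points $\rho_j(s_1)$ gives a building $B$ and maps $\rho,\alpha$ satisfying \eqref{eq:rep} on the dense sequence. By the same estimate, $\rho$ and $\alpha$ are Lipschitz for $\mu(s,t)+\mu(t,s)$. As $B$ is complete, they extend to $S$, and \eqref{eq:rep} persists.
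\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matrix}]
(1). The space $R_\mu$ is separable, and has rank at most three by Lemma~\ref{lem:rank}. So Theorem~\ref{thm:main} applies to it. By Theorem~\ref{thm:extension}, every cyclically tight extension $d$ is congruent to the pullback of $\Delta$ under the map $x\mapsto\pi(d_x)\in R_\mu$.

(2). The if part is Proposition~\ref{prop:easy}. For the converse, note that the definitions of $Q_M$, $\Delta$ and $\pi$, and the proof of the inequality $\rk\Delta\le\rk M$, make sense for any finite real matrix $M$. The row $M(s,\cdot)$ equals $f^\sharp$, where $f$ is zero at $s$ and large elsewhere. So it is the second component of a point $p_s\in Q_M$. Similarly $M(\cdot,t)$ is the first component of a point $q_t\in Q_M$. Then $\Delta(p_s,q_t)=q_t^c(s)=M(s,t)$. Apply Theorem~\ref{thm:main} to the finite directed metric space formed by the points $\pi(p_s)$ and $\pi(q_t)$.
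\end{proof}

\section{Higher dimensions}\label{sec:higher}

Proposition~\ref{prop:easy} holds for all $n$. We show that its converse fails in a strong way as soon as $n\ge4$.

\begin{Thm}\label{thm:counter}
For all $n\ge4$ and $k\ge1$ there is a $\{0,1\}$-valued directed metric $\mu$ on a finite set such that $\rk\mu\le n$, every subspace with at most $k$ points is an $\tilde A_{n-1}$-metric, and $\mu$ is not an $\tilde A_{n-1}$-metric.
\end{Thm}
\begin{proof}
We may assume $k\ge2n+2$. Then $\rk\mu\le n$ will follow from the assertion on subspaces and Proposition~\ref{prop:easy}. Put $m=4k+8$. Let $P$ be the poset consisting of {\em lines} $\ell_1,\dots,\ell_m$, {\em points} $p_{ij}$ $(1\le i<j\le m,\ j-i\le2)$, {\em planes} $h_1,\dots,h_m,h$, and a chain $c_4<\dots<c_n$. Writing $q=p_{m-1,m}$, the order is generated by this chain and the relations
\[
p_{ij}<\ell_i,\quad p_{ij}<\ell_j,\quad \ell_i<h_i<c_4,\quad \ell_1<h,\quad q<h,\quad h<c_4.
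\]
Put $\mu(x,y)=0$ if $y\le x$, and $\mu(x,y)=1$ otherwise. This is a directed metric.

Suppose that $\mu$ is an $\tilde A_{n-1}$-metric. Then we may regard $P$ as a subposet of some $\hat B$, with $\Delta=\mu$ on $P$. The element $o=c_n-1$ satisfies $o\preceq x$ and $\Delta(o,x)=1$ for all $x\in P$. Subtract a constant from $r$ so that $r(o)=0$; then $r(c_n)=n$. Every point, line and plane lies on a chain of $n$ steps from $o$ to $c_n$ with $\Delta=1$ at each step. By Lemma~\ref{lem:lattice}, points, lines and planes therefore have $r=1$, $2$ and $3$, respectively. The same lemma gives
\[
r(x\vee y)\ge r(x)+\Delta(x,y)=r(x)+1\qquad(x,y\in P,\ y\not\le x).
\]
Hence each line is the join in $\hat B$ of any two of its points.

Put $z=\ell_1\vee\ell_2$. Since $p_{12}\preceq\ell_1\wedge\ell_2$, we have $r(z)\le3$. For $i\ge3$,
\[
\ell_i=p_{i-2,i}\vee p_{i-1,i}\preceq\ell_{i-2}\vee\ell_{i-1}.
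\]
By induction all lines lie below $z$, and so does $q$. Now $\ell_1\vee q$ has $r\ge3$ and lies below both $z$ and $h$. Thus $z=\ell_1\vee q=h$, and $\ell_2\preceq h$. This is false in $P$.

Next let $X\subseteq P$ have at most $k$ elements. The points, lines and planes in $X$ carry at most $2k$ indices. So there is $i$ with $4\le i\le m-4$ such that neither $i$ nor $i+1$ occurs among them. We realize all elements of $P$ that avoid these two indices by subspaces of $\RR^n$.

In the projective space of $\RR^4$, take two planes $\Pi,\Pi'$ meeting in a line $\Lambda$. Choose the lines $\ell_j$ $(j<i)$ generically in $\Pi$, and the lines $\ell_j$ $(j>i+1)$ generically in $\Pi'$. The two indices of each remaining point $p_{ab}$ lie on the same side of $i$. So we can put $p_{ab}=\ell_a\cap\ell_b$; this point is on no other $\ell_j$ and is not on $\Lambda$. Let $h_j$ be a generic plane through $\ell_j$, and let $h$ be the span of $\ell_1$ and $q$. Then $h\cap\Pi=\ell_1$, and $h\cap\Pi'$ is the line through $q$ and $\ell_1\cap\Lambda$. For generic $\ell_1$, this line is none of the $\ell_j$ and contains no $p_{ab}$ other than $q$. Finally put $c_j=\RR^j\subseteq\RR^n$. The order of $X$ is now inclusion among nonzero subspaces of $\RR^n$.

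Let $O=\RR[[t]]$. The $O$-lattices in $\RR((t))^n$ form a uniform modular lattice with shift $M\mapsto t^{-1}M$, whose building is the Bruhat--Tits building of type $\tilde A_{n-1}$~\cite[Section 3]{Hirai}. As in \eqref{eq:delta}, its function $\Delta$ is congruent to $\delta$. For a nonzero subspace $U\subseteq\RR^n$ put $M_U=O^n+t^{-1}OU$. Then $\Delta(M_U,M_W)$ is $0$ if $W\subseteq U$, and is $1$ otherwise. Hence $\mu|_X$ is an $\tilde A_{n-1}$-metric.
\end{proof}

\begin{Cor}
For a positive integer $n$, the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] A finite directed metric is an $\tilde A_{n-1}$-metric if and only if its tropical rank is at most $n$.
\item[{\rm(b)}] There is $k$ such that a finite directed metric is an $\tilde A_{n-1}$-metric whenever all its subspaces with at most $k$ points are.
\item[{\rm(c)}] $n\le3$.
\end{itemize}
\end{Cor}
\begin{proof}
(a) implies (b) with $k=2n+2$, and (b) implies (c) by Theorem~\ref{thm:counter}. Assertion (a) is trivial for $n=1$, is \cite[Corollary 3.3]{HK} for $n=2$, and is Theorem~\ref{thm:main} for $n=3$.
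\end{proof}

We do not know whether there is an $N>4$ such that every finite directed metric of tropical rank four is an $\tilde A_{N-1}$-metric.

\end{document}
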